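\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\im}{im}

\title{{\bf The strong product conjecture for clique immersions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The immersion number $\im(G)$ of a graph $G$ is the largest order of a complete graph immersed in $G$. Collins, Heenehan and McDonald conjectured that the strong product satisfies $\im(G\boxtimes H)\ge \im(G)\im(H)$. We disprove this conjecture, showing that it can fail by a factor tending to $2$. We also prove that it holds when both immersions are subdivisions, that it can fail when only one of them is, and that it always holds up to a constant factor.
\end{abstract}

\section{Introduction}

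All graphs in this paper are finite and simple. An {\em immersion} of $K_t$ in a graph $G$ consists of $t$ distinct vertices of $G$, called {\em terminals}, together with pairwise edge-disjoint paths, one joining each pair of terminals. The immersion is {\em strong} if no terminal is an internal vertex of one of these paths. It is a {\em subdivision} if, in addition, no two of the paths share an internal vertex. The {\em immersion number} $\im(G)$ is the largest $t$ for which $G$ contains an immersion of $K_t$.

Abu-Khzam and Langston \cite{AL} conjectured that $\im(G)\ge \chi(G)$ for every graph $G$, and Lescure and Meyniel \cite{LM} had earlier made the same conjecture for strong immersions. These analogues of Hadwiger's conjecture are open; see \cite{DDFMMS,GLW} for linear bounds. Partly in view of them, Collins, Heenehan and McDonald \cite{CHM} studied the immersion numbers of the four standard graph products. Two of these products concern us here.

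\begin{definition}\label{def:product}
The {\em direct product} $G\times H$ and the {\em strong product} $G\boxtimes H$ both have vertex set $V(G)\times V(H)$. Vertices $(u,x)$ and $(v,y)$ are adjacent in $G\times H$ when $uv\in E(G)$ and $xy\in E(H)$. The graph $G\boxtimes H$ has these edges, which we call {\em diagonal}, together with the {\em straight} edges $(u,x)(v,x)$ with $uv\in E(G)$ and $(u,x)(u,y)$ with $xy\in E(H)$.
\end{definition}

Collins, Heenehan and McDonald asked, for each standard product $*$, whether $\im(G*H)\ge \im(K_t*K_r)$ whenever $\im(G)=t$ and $\im(H)=r$. They proved this for the Cartesian and lexicographic products, and conjectured it for the other two. Since $K_t\boxtimes K_r=K_{tr}$, their conjecture for the strong product reads as follows.

\medskip

{\bf Strong Product Conjecture} \cite{CHM}{\bf .} If $\im(G)=t$ and $\im(H)=r$, then $\im(G\boxtimes H)\ge tr$.

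\medskip

Wu and Deng \cite{WD25} verified this conjecture in special cases, including the case where $H$ contains $K_r$ as a subgraph. Echeverr\'{\i}a, Jim\'enez, Mishra, Quiroz and Y\'epez \cite{EJMQY} studied the corresponding questions for immersions in which every path has odd length. Wu and Deng \cite{WD26} recently disproved the conjecture for the direct product, which leaves the strong product as the last undecided case of the four.

Our first theorem shows that the Strong Product Conjecture is false.

\begin{theorem}\label{th1}
Let $t,r\ge 2$ be integers.
\begin{itemize}
\item[\rm (a)] There are bipartite graphs $G$ and $H$ with $\im(G)=t$ and $\im(H)=r$ such that
\[
\im(G\boxtimes H)\le \left\lceil \frac{tr}{2}\right\rceil+3(t+r).
\]
\item[\rm (b)] There are a graph $G$ with $\im(G)=t$ and a subdivision $H$ of $K_r$ such that
\[
\im(G\boxtimes H)\le \frac{7tr}{8}+3(t+r).
\]
\end{itemize}
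\end{theorem}

The bound in (a) is less than $tr$ for all $t,r\ge 13$, and the bound in (b) is less than $tr$ for all $t,r\ge 49$. The factors contain strong immersions of $K_t$ and $K_r$, so the conjecture fails for strong immersions too. The proof uses the fact that the direct product of two bipartite graphs is disconnected \cite{Wei}, which was noted in this setting in \cite{CHM}. The straight edges join the two pieces, but we choose the factors so that there are too few of them.

By Theorem \ref{th1}(b), the conjecture is not repaired by assuming that one of the two immersions is a subdivision. It is repaired by assuming that both are.

\begin{theorem}\label{th2}
Let $t,r\ge2$. If $G$ contains a subdivision of $K_t$ and $H$ contains a subdivision of $K_r$, then $G\boxtimes H$ contains a strong immersion of $K_{tr}$.
\end{theorem}

Finally, Theorem \ref{th1}(a) is asymptotically best possible for bipartite factors, and the conjectured order of magnitude is correct for all factors.

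\begin{theorem}\label{th3}
Let $G$ and $H$ be graphs with $\im(G)=t\ge 3$ and $\im(H)=r\ge 3$.
\begin{itemize}
\item[\rm (a)] If $G$ and $H$ are bipartite, then $\im(G\boxtimes H)\ge \lceil tr/2\rceil$.
\item[\rm (b)] In general, $\im(G\boxtimes H)\ge \im(G\times H)\ge \frac{1}{42}(t-3)(r-3)-2$.
\end{itemize}
\end{theorem}

We do not determine the best asymptotic constant for arbitrary factors. Our results place it between $\frac{1}{42}$ and $\frac12$.

\section{Preliminaries}

We write $d_G(u)$ for the degree of a vertex $u$ in a graph $G$. Every terminal of an immersion of $K_n$ has degree at least $n-1$. By Definition \ref{def:product},
\begin{equation}\label{eq:deg}
d_{G\boxtimes H}(u,x)+1=(d_G(u)+1)(d_H(x)+1).
\end{equation}
A {\em trail} is a walk that repeats no edge. A trail with distinct ends contains a path with the same ends, so trails may be used in place of paths when constructing an immersion. A trail is {\em odd} or {\em even} according to its length.

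The following result of Gauthier, Le and Wollan is needed only for Theorem \ref{th3}(b).

\begin{lemma}[\cite{GLW}]\label{le:glw}
For every positive integer $s$, every graph of minimum degree at least $7s+7$ contains an immersion of $K_s$.
\end{lemma}

A graph $Y$ is an {\em odd subdivision} of a graph $X$ if $Y$ is obtained by replacing the edges of $X$ by internally disjoint odd paths whose internal vertices are new.

\begin{lemma}\label{le:odd}
Let $Y$ be an odd subdivision of $X$, and let $Z$ be a graph. Then each edge $e$ of $X\boxtimes Z$ can be assigned a path $W_e$ of $Y\boxtimes Z$ with the same ends as $e$, such that
\begin{itemize}
\item[\rm (a)] the paths $W_e$ are pairwise edge-disjoint;
\item[\rm (b)] no internal vertex of $W_e$ lies in $V(X)\times V(Z)$;
\item[\rm (c)] if $e$ is diagonal, then so is every edge of $W_e$.
\end{itemize}
In particular, if $X\boxtimes Z$ contains a strong immersion of $K_n$, then so does $Y\boxtimes Z$.
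\end{lemma}

\begin{proof}
If $e=(a,z)(a,z')$, let $W_e$ consist of $e$ alone. Now let $ab\in E(X)$, and let $a=a_0,a_1,\ldots,a_\ell=b$ be the path that replaces $ab$ in $Y$. If $e=(a,z)(b,z)$, let $W_e$ be the path $(a_0,z),(a_1,z),\ldots,(a_\ell,z)$. If $e=(a,z)(b,z')$ with $zz'\in E(Z)$, let $W_e$ be the path
\[
(a_0,z),\ (a_1,z'),\ (a_2,z),\ \ldots,\ (a_\ell,z'),
\]
which ends at $(b,z')$ because $\ell$ is odd. This path is disjoint from the one assigned to $(a,z')(b,z)$. Any other two of our paths are edge-disjoint, as is seen by projecting their edges to $Y$ and to $Z$. Thus (a) holds, and (b) and (c) are immediate. For the last assertion, replace each edge $e$ of the given immersion by $W_e$.
\end{proof}

\begin{lemma}\label{le:grid}
Let $P$ be a trail in $G$ with distinct ends $u,v$, and let $Q$ be a trail in $H$ with distinct ends $x,y$. Suppose that $P$ and $Q$ have the same parity. Then $G\times H$ contains two edge-disjoint trails, one joining $(u,x)$ to $(v,y)$ and the other joining $(u,y)$ to $(v,x)$, all of whose edges project to edges of $P$ and of $Q$.
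\end{lemma}

\begin{proof}
Suppose first that $P$ and $Q$ are paths. If both have length $1$, take the two edges of $P\times Q$. If both have length $2$, with middle vertices $q$ and $p$, take the two paths of length $2$ through $(q,p)$. In general, $P$ and $Q$ are odd subdivisions of two paths of length $1$ or of two paths of length $2$, and we apply Lemma \ref{le:odd} to each factor in turn.

An arbitrary trail is the image of a path under a homomorphism that is injective on edges. The product of two such homomorphisms is injective on diagonal edges, so the general case follows.
\end{proof}

We identify $V(K_t)$ with the integers modulo $t$. The next lemma records the standard packing of zero-sum triples.

\begin{lemma}\label{le:triangles}
The edges of $K_t$ can be partitioned into at least $t(t-3)/6$ triangles and a set of {\em loose} edges, such that each loose edge is {\em owned} by exactly one of its ends and no vertex owns more than one loose edge.
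\end{lemma}

\begin{proof}
Take all triangles $\{a,b,c\}$ with $a+b+c=0$. Let $ab$ be an edge and put $c:=-a-b$. If $c\notin\{a,b\}$, then $ab$ lies in exactly one of these triangles. Otherwise $ab$ lies in none of them, and its ends are $c$ and $-2c$. In that case declare $ab$ to be loose and owned by $c$. Each vertex owns at most one edge, so there are at least $\frac13\big(\binom t2-t\big)=t(t-3)/6$ triangles.
\end{proof}

A {\em reduced subdivision} of $K_t$ is a graph $G$ obtained from $K_t$ by subdividing some of its edges exactly once. These edges of $K_t$ are {\em long}, and the others are {\em short}. The vertices of $K_t$ are the {\em branch vertices} of $G$. The vertex that subdivides a long edge $uv$ is its {\em midpoint}, denoted by $m_{uv}=m_{vu}$.

\begin{definition}\label{def:strip}
Let $G$ be a reduced subdivision of $K_t$ in which each long edge has been given a direction. The {\em strip} of $G$ is obtained from $G$ by adding two new vertices $u^-$ and $u^+$ for each branch vertex $u$, and the following edges:
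\begin{itemize}
\item $u^-u$ and $uu^+$, for each branch vertex $u$;
\item $u^-v$, $v^-u$, $uv^+$ and $vu^+$, for each short edge $uv$;
\item $u^-m_{uv}$ and $m_{uv}v^+$, for each long edge directed from $u$ to $v$.
\end{itemize}
An ordered pair $(u,v)$ of branch vertices is a {\em demand} if $u=v$, or $uv$ is short, or $uv$ is long and directed from $u$ to $v$.
\end{definition}

The next lemma is the main step towards Theorem \ref{th2}. Possibility (6) in its proof is the familiar routing through a third vertex given by a Latin square, as in \cite{CHM}.

\begin{lemma}\label{le:strip}
The strip of $G$ contains pairwise edge-disjoint paths, one from $u^-$ to $v^+$ for each demand $(u,v)$, all of whose internal vertices lie in $V(G)$.
\end{lemma}

\begin{proof}
We first allocate the demands, and the edges of the strip, to the vertices and edges of $K_t$. Each vertex or edge of $K_t$ receives the edges added for it in Definition \ref{def:strip}. A vertex $u$ also receives the demand $(u,u)$. An edge $uv$ also receives the one or two edges of $G$ that represent it, and whichever of $(u,v)$ and $(v,u)$ are demands.

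Using Lemma \ref{le:triangles}, partition $V(K_t)\cup E(K_t)$ into {\em blocks}. A block consists either of the three edges of one of the triangles, or of one vertex together with the loose edge it owns, if any. It suffices to meet the demands of each block using only the edges allocated to that block. The {\em default path} of a long edge directed from $u$ to $v$ is $(u^-,m_{uv},v^+)$. There are six kinds of block.

\smallskip

(1) {\em A vertex $a$ that owns no edge or owns a long edge.} Use $(a^-,a,a^+)$, and the default path of the long edge if there is one.

(2) {\em A vertex $a$ that owns a short edge $ab$.} Use
\[
(a^-,b,a^+),\qquad (a^-,a,b^+),\qquad (b^-,a,a^+).
\]

(3) {\em A triangle with no short edge.} Use the three default paths.

(4) {\em A triangle $abc$ whose only short edge is $ab$.} Use the default paths of $ac$ and $bc$, together with
\[
(a^-,b,a,b^+),\qquad (b^-,a,m_{ac},c,m_{bc},b,a^+).
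\]

(5) {\em A triangle with exactly two short edges.} Name its vertices so that $ab$ and $bc$ are short and the long edge is directed from $a$ to $c$. Use
\begin{gather*}
(a^-,b,c^+),\qquad (a^-,m_{ac},a,b^+),\qquad (b^-,c,m_{ac},c^+),\\
(b^-,a,b,a^+),\qquad (c^-,b,c,b^+).
\end{gather*}

(6) {\em A triangle with three short edges.} For each of the six orderings $i,j,k$ of its vertices, use $(i^-,k,j^+)$.

\smallskip

In each case the listed paths meet every demand of the block, use only edges allocated to the block, and use no edge twice.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We first construct the factors, using the standard device of routing paths of length $2$ according to an edge-colouring (see, for example, \cite{DDFMMS} for immersions with such paths).

Let $L$ and $R$ be disjoint sets with $|L|=\lceil t/2\rceil$ and $|R|=\lfloor t/2\rfloor$. Properly colour the edges of the complete graph on $L$ and of the complete graph on $R$, with no colour used in both. Form a graph whose vertices are the elements of $L\cup R$ and the colours that are used. Join every vertex of $L$ to every vertex of $R$, and join each colour to both ends of each edge having that colour. There are no other edges; in particular, $L$ and $R$ are independent sets. We call any graph obtained in this way a {\em $t$-frame} with {\em halves} $L$ and $R$.

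\medskip

{\bf Claim 1.} Let $G$ be a $t$-frame with halves $L$ and $R$. Then
\begin{itemize}
\item[\rm (a)] $G$ is bipartite, with $L$ and $R$ on opposite sides;
\item[\rm (b)] each vertex of $L\cup R$ has degree $t-1$, and each other vertex has degree at most $\lceil t/2\rceil$;
\item[\rm (c)] $|E(G)|\le 3t^2/4$;
\item[\rm (d)] $G$ contains a strong immersion of $K_t$, and $\im(G)=t$.
\end{itemize}

{\em Proof.} For (a), one side consists of $L$ and the colours used on $R$, and the other consists of $R$ and the colours used on $L$.

Since the colouring is proper, each vertex of $L$ is adjacent to $|L|-1$ colours, and so has degree $|L|-1+|R|=t-1$. The same holds for $R$. The neighbours of a colour all lie in one half. This proves (b).

Take $L\cup R$ as the set of terminals. Join two terminals in different halves by the edge between them, and join two terminals $u,v$ in the same half by the path of length $2$ through the colour of $uv$. As the colouring is proper, these paths partition $E(G)$. They therefore form a strong immersion of $K_t$, and
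\[
|E(G)|=2\binom t2-|L||R|\le t^2-t-\frac{t^2-1}{4}\le \frac{3t^2}{4}.
\]
Finally, $\lceil t/2\rceil\le t-1$, so $G$ has maximum degree $t-1$ and $\im(G)\le t$. \qed

\medskip

{\bf Claim 2.} Let $G$ be a $t$-frame and let $H$ be an $r$-frame. Put
\[
m:=\left\lceil\frac{tr}{2}\right\rceil\qquad\text{and}\qquad s:=\frac32\left(\frac{r\,|V(G)|}{t}+\frac{t\,|V(H)|}{r}\right).
\]
Then $\im(G\boxtimes H)\le m+s$.

\medskip

{\em Proof.} Let $L,R$ be the halves of $G$, let $L',R'$ be the halves of $H$, and let $B:=(L\cup R)\times(L'\cup R')$. Suppose that $G\boxtimes H$ contains an immersion of $K_n$ with $n>m+s$.

Since $|V(G)|\ge t$ and $|V(H)|\ge r$, we have $s\ge\frac32(t+r)$. By \eqref{eq:deg} and Claim 1(b), every vertex $w\notin B$ satisfies
\[
d_{G\boxtimes H}(w)+1\le\max\left\{\frac{t+3}{2}\cdot r,\ t\cdot\frac{r+3}{2}\right\}\le m+s<n.
\]
Hence every terminal lies in $B$.

By Claim 1(a), there are proper colourings $f:V(G)\to\{0,1\}$ and $g:V(H)\to\{0,1\}$ that take the value $0$ on $L$ and $L'$, and the value $1$ on $R$ and $R'$. For $i\in\{0,1\}$, let
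\[
X_i:=\{(u,x)\in V(G)\times V(H): f(u)+g(x)\equiv i \pmod 2\},
\]
and let $n_i$ be the number of terminals in $X_i$. We have $|B|=tr$ and
\[
|B\cap X_0|-|B\cap X_1|=(|L|-|R|)(|L'|-|R'|)\in\{0,1\}.
\]
Thus $n_0\le m$ and $n_1\le m$. Expanding $(m-n_0)(m-n_1)\ge0$ gives
\begin{equation}\label{eq:pairs}
n_0n_1\ge m(n-m)>ms.
\end{equation}

Both $f$ and $g$ change along a diagonal edge, so every edge between $X_0$ and $X_1$ is straight. By Claim 1(c), the number of straight edges is
\[
|V(G)||E(H)|+|V(H)||E(G)|\le\frac34\left(r^2|V(G)|+t^2|V(H)|\right)=\frac{tr}{2}\,s\le ms.
\]
But the immersion contains $n_0n_1$ edge-disjoint paths from $X_0$ to $X_1$, and each of them uses a straight edge. This contradicts \eqref{eq:pairs}. \qed

\medskip

To prove (a), identify each half with the integers modulo its size, and colour the edge $uv$ in that half by $u+v$, keeping the colours of the two halves distinct. This colouring is proper and uses at most $t$ colours, so it gives a $t$-frame $G$ with $|V(G)|\le 2t$. Likewise, let $H$ be an $r$-frame with $|V(H)|\le 2r$. Then $s\le 3(t+r)$, and (a) follows from Claims 1 and 2.

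To prove (b), keep the same $G$, and let $H$ be the $r$-frame obtained by giving all edges different colours. Then $H$ is a subdivision of $K_r$, and
\[
|V(H)|=r+\binom r2-|L'||R'|\le\frac{(r+1)^2}{4}.
\]
By Claim 2,
\[
\im(G\boxtimes H)\le\frac{tr+1}{2}+3r+\frac{3t(r+1)^2}{8r}\le\frac{7tr}{8}+3(t+r).
\]
Theorem \ref{th1} is proved. \qed

\medskip

For a concrete counterexample, take $t=r=12$ and colour each half by a $1$-factorisation of $K_6$. The resulting frame $G$ has $22$ vertices. It is obtained from a path on four vertices by replacing the vertices, in order, by independent sets of sizes $5,6,6,5$, and the edges by complete bipartite graphs. Claims 1 and 2 give $\im(G)=12$ and $\im(G\boxtimes G)\le 72+66=138<144$.

\section{Proof of Theorem \ref{th2}}

By passing to subgraphs, we may assume that $G$ and $H$ are subdivisions of $K_t$ and $K_r$. Every subdivision of a complete graph is an odd subdivision of a reduced one, because a path of positive even length is the union of two odd paths. Applying Lemma \ref{le:odd} to each factor in turn, we may therefore assume that $G$ and $H$ are reduced. Fix a linear order on the branch vertices of each.

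Call a vertex of $G\boxtimes H$ a {\em corner} if both of its coordinates are branch vertices, a {\em centre} if both are midpoints, and a {\em side vertex} otherwise. The $tr$ corners will be the terminals. We place one strip in $G\boxtimes H$ for each long edge of either factor.

Let $xy$ be a long edge of $K_r$ with $x<y$, and let $p$ be its midpoint. Direct each long edge of $K_t$ from its smaller end to its larger end. Map the resulting strip of $G$ into $G\boxtimes H$ by
\[
a\mapsto(a,p)\quad(a\in V(G)),\qquad u^-\mapsto(u,x),\qquad u^+\mapsto(u,y).
\]
This map is injective and takes edges to edges. Denote its image by $S_{xy}$.

Now let $uv$ be a long edge of $K_t$ with $u<v$, and let $q$ be its midpoint. This time direct each long edge of $K_r$ from its {\em larger} end to its {\em smaller} end. Map the resulting strip of $H$ into $G\boxtimes H$ by
\[
b\mapsto(q,b)\quad(b\in V(H)),\qquad z^-\mapsto(u,z),\qquad z^+\mapsto(v,z),
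\]
and denote its image by $T_{uv}$.

\medskip

{\bf Claim 3.} The subgraphs $S_{xy}$ and $T_{uv}$ are pairwise edge-disjoint, and none of them contains an edge joining two corners.

\medskip

{\em Proof.} By Definition \ref{def:strip}, each edge of one of these subgraphs either is incident with a side vertex or joins a corner to a centre. This gives the second assertion.

A side vertex has exactly one coordinate that is a midpoint, and it lies only in the subgraph associated with the long edge having that midpoint. So no edge incident with a side vertex lies in two of the subgraphs.

It remains to consider edges between a corner and a centre $(q,p)$. Let $q$ and $p$ be the midpoints of $uv$ and $xy$, where $u<v$ and $x<y$. Then $(q,p)$ lies only in $S_{xy}$ and $T_{uv}$. In $S_{xy}$ it is adjacent to the corners $(u,x)$ and $(v,y)$, whereas in $T_{uv}$ it is adjacent to the corners $(u,y)$ and $(v,x)$. These four edges are distinct. \qed

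\medskip

Apply Lemma \ref{le:strip} in each $S_{xy}$ and each $T_{uv}$. No corner is an internal vertex of a resulting path. Let $(u,x)$ and $(v,y)$ be distinct corners. We select a path between them as follows.

\medskip

{\bf Case 1.} Neither $uv$ nor $xy$ is a long edge: Then $u,v$ are equal or adjacent in $G$, and $x,y$ are equal or adjacent in $H$. Use the edge joining the two corners.

\medskip

{\bf Case 2.} Exactly one of $uv$ and $xy$ is a long edge: Suppose that it is $xy$, and name the two corners so that $x<y$. Either $u=v$ or $uv$ is short, so $(u,v)$ is a demand of the strip of $G$. Use its path in $S_{xy}$. If instead $uv$ is long, name the corners so that $u<v$, and use the path for the demand $(x,y)$ in $T_{uv}$.

\medskip

{\bf Case 3.} Both $uv$ and $xy$ are long edges: Name the corners so that $u<v$. If $x<y$, use the path for the demand $(u,v)$ in $S_{xy}$. If $x>y$, then $(x,y)$ is a demand of the strip of $H$, and we use its path in $T_{uv}$.

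\medskip

By Lemma \ref{le:strip} and Claim 3, the selected paths are pairwise edge-disjoint. Hence they form a strong immersion of $K_{tr}$. \qed

\section{Proof of Theorem \ref{th3}}

Fix an immersion of $K_t$ in $G$, with terminal set $U$ and paths $P_{uv}$. Fix an immersion of $K_r$ in $H$, with terminal set $W$ and paths $Q_{xy}$.

\medskip

(a) Let $f$ and $g$ be proper colourings of $G$ and $H$ with values in $\{0,1\}$. There is a set $T\subseteq U\times W$ of size $\lceil tr/2\rceil$ on which $f(u)+g(x)$ has constant parity. We take $T$ as the set of terminals.

Join terminals $(u,x)$ and $(v,x)$ by the copy of $P_{uv}$ with second coordinate $x$. Join terminals $(u,x)$ and $(u,y)$ by the copy of $Q_{xy}$ with first coordinate $u$. These paths are pairwise edge-disjoint and use only straight edges.

If $(u,x),(v,y)\in T$ with $u\ne v$ and $x\ne y$, then $f(u)+f(v)\equiv g(x)+g(y)\pmod 2$. Thus $P_{uv}$ and $Q_{xy}$ have the same parity. Applying Lemma \ref{le:grid} once to each such pair of paths supplies all the remaining trails. These use only diagonal edges, and trails arising from different pairs of paths are edge-disjoint because their projections to $G$ or to $H$ are. This proves (a).

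\medskip

(b) The first inequality holds because $G\times H$ is a subgraph of $G\boxtimes H$. For the second, we construct a dense graph $J$ on $U\times W$ whose edges are represented by pairwise edge-disjoint trails of $G\times H$ with the same ends.

Apply Lemma \ref{le:triangles} to the complete graphs on $U$ and on $W$. Let $\Delta$ be one of the triangles on $U$, and let $\Delta'$ be one of the triangles on $W$. Let $E_\Delta$ be the set of edges of the three paths $P_{uv}$ with $u,v\in\Delta$, and define $E_{\Delta'}$ similarly.

\medskip

{\bf Claim 4.} There are six distinct edges of $\Delta\times\Delta'$ whose ends are joined by pairwise edge-disjoint trails of $G\times H$, all of whose edges project into $E_\Delta$ and $E_{\Delta'}$.

\medskip

{\em Proof.} Suppose that $i$ of the three paths of $\Delta$ are odd, and that $j$ of the three paths of $\Delta'$ are odd. The number of pairs $(P_{uv},Q_{xy})$ among them that have the same parity is $ij+(3-i)(3-j)$. This is at least $3$ unless $\{i,j\}=\{0,3\}$. When it is at least $3$, apply Lemma \ref{le:grid} to three such pairs.

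Otherwise, by symmetry, assume that $i=3$ and $j=0$. Let $u,v,w$ be the vertices of $\Delta$. Concatenating $P_{uw}$ and $P_{wv}$ gives an even trail from $u$ to $v$. Apply Lemma \ref{le:grid} to this trail and each of the three paths of $\Delta'$. \qed

\medskip

Let $J$ consist of the edges given by Claim 4, over all pairs $(\Delta,\Delta')$. Since the triangles in each factor are edge-disjoint, different pairs give different edges of $J$ and edge-disjoint trails of $G\times H$. Hence every immersion in $J$ yields one in $G\times H$. By Lemma \ref{le:triangles},
\[
\frac{|E(J)|}{|V(J)|}\ge\frac{6}{tr}\cdot\frac{t(t-3)}{6}\cdot\frac{r(r-3)}{6}=\frac{(t-3)(r-3)}{6}.
\]
Thus $J$ has a subgraph of minimum degree $\delta\ge(t-3)(r-3)/6$. By Lemma \ref{le:glw},
\[
\im(G\times H)\ge\im(J)\ge\left\lfloor\frac{\delta}{7}\right\rfloor-1\ge\frac{(t-3)(r-3)}{42}-2,
\]
which proves (b). \qed

\end{document}
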